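\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\MK}{\mathrm M_{\mathrm K}}
\newcommand{\MKb}{\overline{\mathrm M}_{\mathrm K}}
\newcommand{\wt}{\operatorname{wt}}

\title{The boundary of the KSBA moduli space of Kunev surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kunev surfaces are the $(\mathbb Z/2\mathbb Z)^2$-covers of the plane whose branch data are two cubics and a line. We determine all their stable limits. The boundary of the KSBA compactification contains exactly thirteen divisors. Ten of them parametrize surfaces with non-canonical singularities, and six of these are new. We also classify the K3 tails with no assumption on the degeneration: there are exactly two families besides the four found by Lee, Scattone, and Schaffler. Finally, we show that the compactification is not normal.
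\end{abstract}

\maketitle

\section{Introduction}

The minimal surfaces of general type with $K^2=p_g=1$ were described by Catanese \cite{Cat79} and Todorov \cite{Tod80}. Those with Galois bicanonical map go back to Kunev \cite{Kun77}. They are covers of $\PP^2$ with group $G=(\mathbb Z/2\mathbb Z)^2$, and their branch data are two cubics $C_1,C_2$ and a line $L$. Let $\MK$ be the $12$-dimensional moduli space of smooth such covers, and let $\MKb$ be its closure in the moduli space of stable surfaces \cite{KSB88,Kol23}.

Several parts of the boundary are known. Usui \cite{Usu89} studied the degenerations in which $C_1+C_2$ has ADE singularities. Franciosi, Pardini, and Rollenske \cite{FPR17} studied covers for which $(\PP^2,\frac12(C_1+C_2+L))$ is log canonical. Among these is the divisor $D(\frac14(1,1))$, where the three curves share a point. Recently Lee, Scattone, and Schaffler \cite{LSS26} constructed three more divisors $D(W_{15})$, $D(Z_{15})$, $D(Z_{12})$, whose general members contain a K3 surface. They also classified the K3 tails arising from an isolated semi-quasihomogeneous singularity of the branch curve. In this paper we treat arbitrary degenerations.

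\begin{theorem}\label{thm:main}
The surfaces parametrized by $\MKb$ are exactly the surfaces $S(\delta)$ associated to the chains $\delta$ of Definition~\ref{def:chain}. They form the $22$ families of Table~\ref{tab:shapes}. The complement $\MKb\setminus\MK$ contains exactly thirteen prime divisors:
\begin{itemize}
\item three divisors whose general members have only $A_1$ singularities;
\item the divisor $D(\frac14(1,1))$;
\item eight divisors $D_1,\dots,D_7,D_{\mathrm Q}$ whose general members have two irreducible components;
\item one divisor $D_{51}$ whose general member has four irreducible components.
\end{itemize}
We have $D_1=D(W_{15})$, $D_2=D(Z_{15})$, and $D_7=D(Z_{12})$. The variety $\MKb$ is not normal along $D_5$.
\end{theorem}

The divisors $D_3,D_4,D_5,D_6,D_{51},D_{\mathrm Q}$ do not seem to have appeared before.

Let us describe the construction. A Kunev surface is a double cover of the K3 double plane branched along $C_1+C_2$. We first give $L$ a small coefficient. The work of Shepherd-Barron, Laza, and Thompson on K3 surfaces of degree two then provides a limit, which we call the \emph{root}. It is a plane or a union of two quadric cones (Proposition~\ref{prop:root}). When the coefficient is raised to $\frac12$, only seven types of non-log canonical point can appear (Lemma~\ref{lem:types}). We replace each by a weighted projective plane, a \emph{bubble}, using weighted blow ups as in \cite{Has00,GPSZ24,LSS26}. A bubble may contain a further such point, but the process ends after at most three steps (Lemma~\ref{lem:adj}). At most one flip and a small contraction then give the stable model (Proposition~\ref{prop:stable}). The root and its bubbles form the chain $\delta$, and every chain occurs (Proposition~\ref{prop:realize}).

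By a \emph{K3 tail} we mean any ADE K3 surface which is the normalization of an irreducible component of a surface in $\MKb$. This includes the K3 tails of \cite[Definition~7.1]{LSS26}. Below, $X_d$ and $X_{d,d'}$ denote weighted complete intersections of the indicated degrees, not necessarily quasi-smooth.

\begin{theorem}[see Theorem~\ref{thm:tails}]\label{thm:second}
Every K3 tail either belongs to one of the four families
\begin{gather*}
X_{4,6}\subseteq\PP(1,2,2,2,3),\qquad X_{6,6}\subseteq\PP(1,2,3,3,3),\\
X_{6,8}\subseteq\PP(1,2,3,4,4),\qquad X_{10,12}\subseteq\PP(1,4,5,6,6)
\end{gather*}
of \cite{LSS26}, or is a hypersurface
\[
X_{12}\subseteq\PP(1,2,3,6)\qquad\text{or}\qquad X_{10}\subseteq\PP(1,2,2,5).
\]
The first hypersurface occurs along $D_5$ and $D_{51}$, and the second along $D_6$. The boundary divisors whose general member has a K3 tail are exactly $D_1,D_2,D_5,D_6,D_7,D_{51}$.
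\end{theorem}

The proof uses the canonical form of the limit, which is unique up to scaling. It vanishes over the bubbles, so a K3 tail must lie over the root, where it can be computed directly. The two new families do not conflict with \cite[Theorem~1.2]{LSS26}, which concerns only the degenerations specified there.

\section{Preliminaries}

\subsection{Stable limits of Kunev surfaces}\label{sec:limits}

Let $R=\CC[[t]]$, with valuation $\nu$. A \emph{degeneration} consists of two smooth cubics $V(F_1),V(F_2)$ and a line $V(\ell)$ over $\CC((t))$ whose sum has normal crossings. We assume that it comes from a germ of an algebraic curve, and we make finite base changes freely. Every point of $\MKb$ is the limit of such a degeneration.

A \emph{model} is a normal flat projective $R$-scheme $\cX$ with generic fiber $\PP^2$ and reduced central fiber $X_0$. We write $\cC_1,\cC_2,\cL$ for the closures of the three curves, and set $\cC=\cC_1+\cC_2$ and $\cB=\cC+\cL$. Roman letters denote restrictions to $X_0$ or to one of its components.

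Suppose that $(\cX,X_0+\frac12\cB)$ is log canonical (lc) and that $K_\cX+\frac12\cB$ is ample. After a base change of degree two, let $\pi\colon\mathcal S\to\cX$ be the normalization in the field obtained by adjoining the square roots of $F_1/\ell^3$ and $F_2/\ell^3$. Then $K_{\mathcal S}+S_0=\pi^*(K_\cX+X_0+\frac12\cB)$, so $S_0$ is the stable limit; see \cite[Proposition~5.20]{KM98} and \cite{AP12}.

Throughout, $0<\epsilon\ll1$. Curves $C_1,C_2,L$ on a surface are \emph{admissible} at a point if the boundary $\frac12C+\epsilon L$ is semi-log canonical there. Such a point is \emph{bad} if the boundary $\frac12B$ is not. Every bad point lies on $L$.

\subsection{Weighted blow ups}

Give $y,z$ coprime positive weights $p,q$. Let $Z\to\mathbb A^2$ be the weighted blow up, with exceptional curve $E$. Then $E^2=-1/(pq)$. A hat denotes a strict transform.

\begin{lemma}\label{lem:lc}
Let $D=\sum b_j\operatorname{div}(f_j)$ with $b_j\ge0$. Let $g_j$ be the lowest weight part of $f_j$, and put $d=\sum b_j\wt(g_j)$.
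\begin{enumerate}
\item If $(\mathbb A^2,D)$ is lc at $0$, then $d\le p+q$.
\item If the coefficients of $\sum b_j\operatorname{div}(g_j)$ are at most $1$, then $(Z,E+\widehat D)$ is lc along $E$. If also $d\le p+q$, then $(\mathbb A^2,D)$ is lc at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The log discrepancy of $E$ is $p+q-d$. A point of $E$ of index $r$ has coefficient $1-(1-b)/r$ in the different, where $b$ is the coefficient of the corresponding orbit closure in $\sum b_j\operatorname{div}(g_j)$. Apply inversion of adjunction.
\end{proof}

\subsection{Previous results on K3 surfaces of degree two}

The first assertion below is in \cite[Section~2]{Laz16} and builds on \cite{SB83}. The second is \cite[Theorem~3.1 and Lemma~4.1]{Tho14}.

\begin{theorem}\label{thm:k3}
Consider a family of ADE K3 surfaces over a punctured curve germ, with an effective ample Cartier divisor of degree two. After a base change it extends to a pair $(\mathcal V,\mathcal H)$ such that $K_{\mathcal V}\sim0$, the divisor $\mathcal H$ is ample and Cartier, and $(\mathcal V,V_0+\epsilon\mathcal H)$ is lc. Modulo $t$, the section ring of $\mathcal H$ is
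\[
\CC[x,y,z,u]/(u^2-f_6(x,y,z))\quad\text{or}\quad\CC[x,y,z,w,u]/(f_2(x,y,z),\,u^2-f_6(x,y,z,w)).
\]
Here $x,y,z,w,u$ have degrees $1,1,1,2,3$, and in the second case $f_6(0,0,0,1)\ne0$.
\end{theorem}

\section{Non lc limits of Kunev surfaces}

\subsection{The roots}

In $\PP(1,1,1,2)$, with coordinates $x,y,z,w$, consider the quadric cones $Q'=V(x)$ and $Q''=V(y)$. They share a ruling and the vertex $[0:0:0:1]$.

\begin{definition}
A \emph{root} is an everywhere admissible configuration of one of two kinds.
\begin{itemize}
\item[(P)] Two cubics $C_1,C_2$ and a line $L$ in $\PP^2$.
\item[(Q)] The surface $Q'\cup Q''$, with $L=V(z)$, and with $C_i$ defined by $h_i'$ on $Q'$ and by $h_i''$ on $Q''$, where
\begin{equation}\label{eq:cones}
\begin{aligned}
h_1'&=w(w+b_1z^2)+y\phi', &\qquad h_1''&=w+b_1z^2+x\psi'',\\
h_2'&=w+b_2z^2+y\psi', & h_2''&=w(w+b_2z^2)+x\phi''.
\end{aligned}
\end{equation}
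The forms $\phi',\psi'\in\CC[y,z,w]$ have degrees $3,1$, and so do $\phi'',\psi''\in\CC[x,z,w]$.
\end{itemize}
\end{definition}

The double cover of a root of kind (Q) branched along $C$ is a member of Laza's boundary component of pairs of del Pezzo surfaces of degree one \cite[Table~1]{Laz16}.

\begin{proposition}\label{prop:root}
Every degeneration has a model whose central fiber is a root. The model is $\PP^2_R$, or it is $V(xy-\sigma w)\subseteq\PP(1,1,1,2)_R$ with $0\ne\sigma\in tR$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:k3} to the double plane branched along $V(F_1F_2)$ and the preimage of $V(\ell)$. The covering involution extends, by uniqueness of the stable model. The quotient $\cX$ is a model, and $(\cX,X_0+\frac12\cC+\epsilon\cL)$ is lc.

The invariant part of the section ring is a direct summand of rank $\binom{n+2}2$ in degree $n$, and it contains all sections of degree at most $2$. Modulo $t$, these sections generate a ring with the same Hilbert function. Hence they generate the invariant ring. So either $\cX=\PP^2_R$ and we are done, or
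\[
\cX=V(f_2(x,y,z)-\sigma w),\qquad 0\ne\sigma\in tR,
\]
and $\cC$ misses the vertex. If $X_0$ were irreducible, each $\cC_i$ would be cut out by a form of degree three. Such a form vanishes at the vertex. Thus $f_2$ has rank two modulo $t$.

The double curve $T$ is an lc center, so it is not contained in $\cL$. We may therefore choose coordinates with $\ell=z$ and $f_2=xy-cz^2$. The equation of $\cX$ becomes $xy=t^k\chi(z,w)$, where $\chi$ has degree two and is nonzero modulo $t$. Let $o$ be the unique zero of $\chi$ on $T$. At points of $T$ other than $o$ and the vertex, $\cX$ is locally $V(xy-t^k)\times\mathbb A^1$, which is $\mathbb Q$-factorial. Hence the limits $C_i'\subseteq Q'$ and $C_i''\subseteq Q''$ of $\cC_i$ cut out the same divisor on $T\setminus\{o\}$.

These curves miss the vertex, so they have even degrees $2k_i'$ and $2k_i''$. Their intersection numbers with a ruling are $k_i'$ and $k_i''$. Intersecting with $\cL$ gives $k_i'+k_i''=3$, so $k_i'\neq k_i''$. Thus $o$ is not the vertex, and we may take $\chi=w$. Log canonicity bounds the local intersection numbers with $T$ by $2$, so $|k_i'-k_i''|=1$. As $k_1'+k_2'=3$, we may order the cubics so that
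\[
C_1'|_T=C_1''|_T+o,\qquad C_2''|_T=C_2'|_T+o.
\]
This is \eqref{eq:cones}.
\end{proof}

\subsection{The singularities}

\begin{table}[ht]
\centering
\caption{The seven types of bad point. Here $(\alpha,\beta)\ne(0,0)$, with $\alpha\neq0$ in type $1$. The columns after $(d_1,d_2)$ are defined below.}\label{tab:types}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c|c|c|c|c|c|l|l|c|}
\hline
type&$(p,q)$&$g_1$&$g_2$&$(d_1,d_2)$&$a$&low for $f_1$&low for $f_2$&$n$\\
\hline
1&$(1,3)$&$z+\alpha y^3$&$z+\beta y^3$&$(3,3)$&1&$1,y,\underline{y^2}$&$1,y,y^2$&5\\
2&$(1,2)$&$y(z+\alpha y^2)$&$z+\beta y^2$&$(3,2)$&1&$1,y,y^2,\underline z$&$1,y$&5\\
3&$(2,3)$&$z^2+y^3$&$y$&$(6,2)$&1&$1,y,z,y^2,yz$&$\underline1$&5\\
4&$(3,2)$&$y^2+z^3$&$y$&$(6,3)$&1&$1,z,y,z^2,yz$&$\underline1,\underline z$&5\\
5&$(2,3)$&$z^2+y^3$&$z$&$(6,3)$&2&$1,y,z,\underline{y^2},yz$&$1,y$&6\\
6&$(1,2)$&$z(z+y^2)$&$y$&$(4,1)$&1&$1,y,y^2,y^3,z,yz$&$\underline1$&6\\
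7&$(1,3)$&$yz$&$z+y^3$&$(4,3)$&2&$1,y,y^2,y^3,\underline z$&$1,y,y^2$&7\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:types}
Let $C_i=V(f_i)$ and $L=V(z)$, where $f_i\in\CC[y,z]$ has degree at most three. The origin is a bad point if and only if the lowest weight parts $g_1,g_2$ of $f_1,f_2$, of weights $d_1,d_2$, are as in one row of Table~\ref{tab:types}. This is up to scalars, the order of the $f_i$, and a linear change of coordinates preserving $L$.
\end{lemma}

\begin{proof}
In each row $zg_1g_2$ has no triple factor, and
\[
d_1+d_2<2(p+q)<d_1+d_2+q.
\]
So the origin is admissible and bad by Lemma~\ref{lem:lc}.

Conversely, suppose that the origin is bad. Admissibility implies that $C$ has no triple component, that $z^2\nmid f_1f_2$, and that
\begin{equation}\label{eq:adm}
d_1+d_2<2(p+q)\quad\text{for all weights }(p,q).
\end{equation}
So the multiplicities $m_1\ge m_2$ of $f_1,f_2$ have sum at most $3$. By Lemma~\ref{lem:lc} with weights $(1,1)$, the tangent cone of $zf_1f_2$ has a triple factor. This rules out $m_1+m_2\le1$. It also rules out $(m_1,m_2)=(3,0)$, where $f_1$ is homogeneous.

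If $(m_1,m_2)=(2,0)$, then $f_1$ has tangent cone $z^2$, and $y^3$ or $y^2z$ occurs in it. So $zf_1$ has lowest part $z(z^2+y^3)$ for the weights $(2,3)$, or $z^2(z+y^2)$ for the weights $(1,2)$. In both cases the origin is not bad.

If $(m_1,m_2)=(1,1)$, the lowest parts for the weights $(1,2)$ are $z+c_iy^2$. Lemma~\ref{lem:lc} forces $c_1=c_2=0$, which gives type $1$.

If $(m_1,m_2)=(2,1)$, the pair of tangent cones is $(y^2,y)$, $(z^2,z)$, $(z^2,y)$, or $(yz,z)$. In the first case \eqref{eq:adm} for the weights $(2,1)$ shows that $z^3$ occurs in $f_1$, which gives type $4$. The second case gives type $5$ in the same way. The third gives type $3$ if $y^3$ occurs in $f_1$, and type $6$ otherwise. The last gives type $2$, unless $y^3$ is absent from $f_1$ and $y^2$ is absent from $f_2$. In that event $z\mid f_1$, so $y^3$ occurs in $f_2$, and we have type $7$.
\end{proof}

\begin{lemma}\label{lem:rootbad}
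A root of kind \textup{(P)} has at most one bad point, or else it has two, both of type $4$, with one cusp on each cubic. A root of kind \textup{(Q)} has at most one bad point on each cone, and any such point has type $4$.
\end{lemma}

\begin{proof}
Take a root of kind (P). If $L\subseteq C$, then by inversion of adjunction the quintic $C-L$ meets $L$ with multiplicity at least $3$ at each bad point. So there is at most one. If $L\not\subseteq C$, then $C_i$ meets $L$ with multiplicity at least $d_i/p$ at a bad point. These numbers are $(2,1)$ in type $4$, and their sum exceeds $3$ in the other types. The claim follows from $C_i\cdot L=3$.

For kind (Q), the curve $L$ meets the double curve only at the vertex. There $C$ is absent and the pair is toric, so the vertex is not bad. On $Q'$ the equations \eqref{eq:cones} with $y=1$ have degree at most three in $w,z$, so Lemma~\ref{lem:types} applies. Conclude from $L\not\subseteq C$ and $C\cdot L=3$. The same holds on $Q''$.
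\end{proof}

\subsection{Bubbles and chains}

Fix a bad point, and put $a=d_1+d_2-2p-q$. A monomial is \emph{low} for $f_i$ if its weight is less than $d_i$. A \emph{translation} is a substitution $y\mapsto y+c$, or $y\mapsto y+c+c'z$ in type $4$.

\begin{definition}
A \emph{bubble} at the bad point is a pair of polynomials
\[
h_i=g_i+(\text{a linear combination of monomials low for }f_i),\qquad i=1,2,
\]
which is not a translate of $(g_1,g_2)$. Its type is that of the bad point. We view it as the surface $Y=\PP(1,p,q)=\mathbb A^2\cup T$, where $T$ is the curve at infinity, together with the closures of $C_i=V(h_i)$ and $L=V(z)$.
\end{definition}

A unique translation removes the underlined monomials in Table~\ref{tab:types}, leaving $n$ coefficients. Up to translation and weighted scaling, the bubbles at a given point therefore form a weighted projective space of dimension $n-1$.

A bubble is admissible on $\mathbb A^2$. Indeed, weighted scaling degenerates $(h_1,h_2)$ to $(g_1,g_2)$ and moves any given point to the origin, and log canonicity is an open condition. So Lemma~\ref{lem:types} applies to bubbles. By a bad point of a bubble we always mean one in $\mathbb A^2$.

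\begin{lemma}\label{lem:adj}
A bubble has at most one bad point. After translating that point to the origin, the bubbles with a bad point are the following. In the last row $(c,c')\ne(0,0)$, and in the others $c\ne0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c|c}
\textup{bubble}&h_1&h_2&\textup{bad point}&\textup{moduli}\\ \hline
2\ (\beta=0)&(y+c)z+\alpha y^3&z&1&0\\
5&z^2+y^3+cz+c'yz&z&1&1\\
5&z^2+y^3+cyz&z&2&0\\
5&z^2+y^3&z+cy&3&0\\
5&(z+cy)^2+y^3&z+cy&4&0\\
6&z^2+y^2z+cy^3&y&3&0\\
7&(y+c)z+c'y^3&z+y^3&1&1\\
7&yz+cy^3&z+c'y^2+y^3&2&1
\end{array}
\]
\end{lemma}

\begin{proof}
The curve $V(h_2)$ is smooth, so at a bad point it plays the role of $V(f_2)$, up to the symmetry of type $1$. Suppose that the origin is bad.

For bubbles of types $1,2,7$ we have $h_2=z+P_2(y)$, and $h_1$ is $z+P_1(y)$ or $(y+c)z+P_1(y)$. As $V(h_1)$ is at worst nodal, the origin has type $1$, $2$, or $7$. Type $1$ means that $z$ occurs in $h_1$ and that $y^3$ divides $P_1$ and $P_2$. The other two types mean that $h_1=yz+P_1$, $y^3\mid P_1$, and $y^2\mid P_2$. Discarding $(g_1,g_2)$ leaves the first row and the last two.

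For bubbles of types $3,4,6$ we may take $h_2=y$. This curve is transverse to $L$, so the origin has type $3$, $4$, or $6$, and the tangent cone of $h_1$ is $z^2$ or $y^2$. This forces $h_1=g_1$, except for the term $cy^3$ in type $6$.

For a bubble of type $5$ we have $h_2=z+cy$. If $c\ne0$, the tangent cone of $h_1$ is likewise $z^2$ or $h_2^2$. If $c=0$, the origin has type $1$, $2$, $5$, or $7$, and each of these requires $y^3\mid h_1(y,0)$. This gives the remaining four rows.

In each row the origin is the only point of $C_1\cap C_2\cap L$, except in the last row when $c=0$. There the other point has $C_1$ smooth and $C_2$ transverse to $L$, so it is not bad.
\end{proof}

\begin{definition}\label{def:chain}
A \emph{chain} $\delta$ consists of a root, a bubble at each of its bad points, a bubble at each bad point of these bubbles, and so on. Its surface $X(\delta)$ is obtained by blowing up every bad point with weights $(p,q)$ and gluing the exceptional curve $E=\PP(p,q)$ to the curve $T=\PP(p,q)$ of the bubble. Two chains are \emph{isomorphic} if their surfaces are, compatibly with $L$ and the unordered pair $C_1,C_2$.
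\end{definition}

The \emph{shape} of a chain is the letter P or Q, followed by the types of the successive bubbles. We write $(4|4)$ when the root has two bad points. In every case the components of $X(\delta)$ are arranged in a row, and there are at most four of them.

\begin{table}[ht]
\centering
\caption{The $22$ shapes and their numbers of moduli.}\label{tab:shapes}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
12&P\\
11&P1, P2, P3, P4, P5, P6, P7, P51, Q\\
10&P21, P52, P53, P54, P63, P71, P72, P521, P$(4|4)$, Q4\\
9&P721, Q$(4|4)$\\
\hline
\end{tabular}
\end{table}

\begin{proposition}\label{prop:count}
The shapes, and the numbers of moduli of their chains, are those of Table~\ref{tab:shapes}. Each shape with $11$ moduli is an irreducible family.
\end{proposition}

\begin{proof}
The list of shapes follows from Lemmas~\ref{lem:rootbad} and \ref{lem:adj}. A root is a stable pair for the boundary $\frac12C+\epsilon L$, so it has finitely many automorphisms. The automorphisms of $Y$ preserving $L$ and fixing $T$ pointwise are generated by translations and weighted scalings. Hence the moduli of the root and of the bubbles add up.

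Fix $L$ and a point on it, together with a tangent direction in type $4$. A bad point of a given type imposes the vanishing of the low coefficients, and some open conditions. Both resulting linear systems contain $z^3$, so by Bertini a general pair of members has normal crossings off $L$. Restricting the equations to $L$ shows that $B$ has normal crossing support at the other points of $L$. So these roots form a nonempty irreducible family with $12-n$ moduli. Each of P1, \dots, P7 therefore has $(12-n)+(n-1)=11$ moduli.

For the longer shapes, Lemma~\ref{lem:adj} gives
\begin{gather*}
\text{P51}\colon 6+1+4,\qquad \text{P21, P52, P53, P54, P63}\colon 6+0+4,\\
\text{P71, P72}\colon 5+1+4,\qquad \text{P521}\colon 6+0+0+4,\qquad \text{P721}\colon 5+0+0+4.
\end{gather*}
The condition $\beta=0$ costs one modulus in P21 and P721, and is automatic in P521.

For P$(4|4)$, put the cusps at $[1:0:0]$ and $[0:1:0]$, with tangents $V(y)$ and $V(x)$. Then
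\begin{equation}\label{eq:44}
F_1\in\langle xy^2,yz^2,z^3\rangle,\qquad F_2\in\langle x^2y,xz^2,z^3\rangle.
\end{equation}
Modulo the torus this leaves $2$ moduli, for a total of $2+4+4$.

Finally, \eqref{eq:cones} has $18$ coefficients. The group preserving this form has dimension $7$: it is generated by the diagonal torus and by adding multiples of $x^2,xz,y^2,yz$ to $w$. So Q has $11$ moduli. The seven low monomials at a point of type $4$ on $Q'$ all have free coefficients in $\phi',\psi'$, and the point and its tangent direction depend on two parameters. The same holds on $Q''$. Each such point thus costs five moduli, and its bubble adds four. The general configurations in these last cases are roots, again by Bertini.
\end{proof}

\section{Stable degenerations of Kunev surfaces}

\subsection{Blow up of the central fiber}

A \emph{chart} of a model is an open subscheme $\operatorname{Spec}R[y,z]$ with $\cL=V(z)$, where $y,z$ are affine linear coordinates on the complement of a line in the generic fiber. In a chart, $\cC_i=V(f_i)$ with $\deg f_i\le3$ and $t\nmid f_i$. In the model of Proposition~\ref{prop:root}, every bad point lies in a chart. For instance, on $V(xy-\sigma w)$ the open set $y\ne0$ is a chart with coordinates $w/y^2=x/(\sigma y)$ and $z/y$.

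Let the origin of a chart be a bad point. Suppose that $0\ne s\in tR$ is such that the polynomials
\begin{equation}\label{eq:rescale}
s^{-d_i}f_i(s^py,s^qz),\qquad i=1,2,
\end{equation}
have coefficients in $R$ and reduce to a bubble. Put $\lambda=\nu(s)$, and blow up $(t,y,z)$ with weights $(1,p\lambda,q\lambda)$. The exceptional divisor is $Y=\PP(1,p,q)$, and it has multiplicity one in the central fiber. It is attached to the $(p,q)$-blow up of the old component as in Definition~\ref{def:chain}. Moreover, $Y\setminus T$ is the central fiber of a new chart, with equations \eqref{eq:rescale}.

We say that a degeneration \emph{realizes} $\delta$ if such blow ups lead from a model as in Proposition~\ref{prop:root} to a model $\cX'$ with central fiber $X(\delta)$.

\begin{proposition}\label{prop:reduce}
Every degeneration realizes a chain.
\end{proposition}

\begin{proof}
Take a chart centered at a bad point. By Hensel's lemma, a translation with $c,c'\in tR$ makes the underlined coefficients of $f_1,f_2$ equal to zero. The other low coefficients $c_{i,m}$ lie in $tR$. They are not all zero, since the three curves have no common point on the generic fiber. After a base change,
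\[
\lambda=\min_{i,m}\frac{\nu(c_{i,m})}{d_i-\wt(m)}
\]
is a positive integer. For $s=t^\lambda$, the reduction of \eqref{eq:rescale} has a nonzero low term and no underlined term. So it is a bubble. Repeat at the remaining bad points. The process ends by Lemma~\ref{lem:adj}.
\end{proof}

\subsection{Stability of the new central fiber}

\begin{proposition}\label{prop:stable}
Suppose that a degeneration realizes $\delta$. Its stable model $(\cX^c,\frac12\cB^c)$ is obtained from $\cX'$ as follows. If the root has a point of type $7$, flip the curve $\widehat L$ on the root. Then contract the curve $\widehat L$ on each component that was blown up at a point of type $1$, $2$, $5$, or $6$.
\end{proposition}

\begin{proof}
The divisor $K_{\cX'}+\frac12\cB'$ is $\mathbb Q$-Cartier. This holds on the initial model, and the later models are $\mathbb Q$-factorial over the charts. Since $zg_1g_2$ has no triple factor, Lemma~\ref{lem:lc} gives log canonicity along each curve $E$. The different on $T$ equals the different on $E$, so the same holds along $T$. No bad point remains. By inversion of adjunction \cite{Kaw07}, $(\cX',X_0'+\frac12\cB')$ is lc.

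On a component with double curve $\Delta$, put $A=2(K+\Delta)+B$. Before the bad points of that component are blown up, we have $A\equiv\kappa L$, with the following values.
\[
\begin{array}{c|ccc}
&\text{plane}&\text{cone}&\text{bubble}\\ \hline
\kappa&1&1&a/q\\
A\cdot L&1&1/2&a/p
\end{array}
\]
Blowing up a bad point with invariants $p',q',a'$ subtracts $a'E$ from the pullback of $A$. It therefore lowers the degree on $\widehat L$ by $a'/p'$. For the types $1,\dots,7$ we have
\begin{equation}\label{eq:ratios}
\frac ap=1,\ 1,\ \frac12,\ \frac13,\ 1,\ 1,\ 2,\qquad\quad
\frac aq=\frac13,\ \frac12,\ \frac13,\ \frac12,\ \frac23,\ \frac12,\ \frac23.
\end{equation}

A point of type $7$ occurs only on a root of kind (P), and there it gives $A\cdot\widehat L=-1$. The first blow up of $\PP^2_R$ is toric. In the coordinates $(t,y,z)$, the rays of the root $Z$, of the bubble $Y$, and of the coordinate lines are
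\[
e_Z=(1,0,0),\quad e_Y=(1,\lambda,3\lambda),\quad e_x=(0,-1,-1),\quad e_y=(0,1,0),\quad e_z=(0,0,1).
\]
The curve $\widehat L$ corresponds to the wall $\langle e_Z,e_z\rangle$. The relation $e_Y+\lambda e_x=e_Z+2\lambda e_z$ shows that it has a flip, with new wall $\langle e_Y,e_x\rangle$. Call the new curve $\Gamma$. The flip preserves log canonicity \cite[Lemma~3.38]{KM98}, and it takes place away from the centers of the later blow ups.

We have $e_Z=e_Y+3\lambda e_x+2\lambda e_y$. So the flipped model is a blow up of the model $\PP^2_R$ with coordinates $[x:y/s:z/s^3]$. The center is $[0:0:1]$, the weights are $(1,3\lambda,2\lambda)$, and the branch divisor has weighted order $11\lambda$. Thus $Z$ becomes $\PP(1,2,3)$ with $A=\OO(1)$. The bubble becomes the $(3,2)$-blow up of a plane, with exceptional curve $T$, and $\Gamma\equiv L-3T$ is the strict transform of $V(x)$. On this surface
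\[
A\equiv L-T\equiv\tfrac23L+\tfrac13\Gamma,\qquad A\cdot L=1,\qquad A\cdot\Gamma=\tfrac12.
\]
For this flipped bubble we set $\kappa=\frac23$.

Now blow up the remaining bad points. On each component other than the flipped root,
\[
A\equiv\kappa\widehat L+\sum(\kappa q'-a')E,
\]
with the extra term $\frac13\Gamma$ on a flipped bubble. All coefficients are positive, by \eqref{eq:ratios} and Lemma~\ref{lem:adj}. Every curve meets the support of this divisor, and $A$ is positive on $E$ and on $\Gamma$. It remains to examine $\widehat L$. On a plane with two bad points its degree is $1-\frac23$, and on a cone with a bad point it is $\frac12-\frac13$. On any other component with a bad point it is $1-a'/p'$. This is zero for types $1,2,5,6$ and positive for types $3,4$.

So the log canonical divisor is nef, and it vanishes exactly on the stated curves. The threefold pair with boundary $\frac12\cB$ is klt, since its generic fiber is klt and it stays lc after adding the central fiber. The basepoint-free theorem \cite[Theorem~3.24]{KM98} gives the contraction.
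\end{proof}

\subsection{The $(\mathbb Z/2\mathbb Z)^2$-cover}

Let $S\to X_0^c$ be the stable limit of a degeneration realizing $\delta$, as in Section~\ref{sec:limits}.

\begin{lemma}\label{lem:cover}
The surface $S$ is determined by the normalized components of $X_0^c$, their gluing, and the restriction of the $G$-cover to the complement of the double curves. In particular, it depends only on the isomorphism class of $\delta$. We denote it by $S(\delta)$.
\end{lemma}

\begin{proof}
A demi-normal surface is determined by its normalization, conductor, and gluing involution \cite[Proposition~5.3]{Kol13}. So only the gluing over a double curve $T$ is in question. It is a $G$-equivariant isomorphism between the covers of $T$ induced from the two sides. As $G$ is abelian and transitive on the fibers, two such isomorphisms differ by an element of $G$. Letting that element act on everything on one side of $T$ identifies the two resulting surfaces.

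Away from the double curves, $\cX^c$ is near each component an open subset of a model $\PP^2_R$, whose limit triple is given by $\delta$. There $S$ is the flat bidouble cover with those branch data.
\end{proof}

\begin{lemma}\label{lem:form}
The space $H^0(S,\omega_S)$ is spanned by a form $\omega$ that vanishes identically over the bubbles. Over the root, $\omega$ is the pullback of a generator of the dualizing sheaf of the double cover branched along $C$. The locus $U\subseteq S$ where $\omega$ does not vanish is the preimage of the complement of $L$ in the root.
\end{lemma}

\begin{proof}
We have $h^0(\omega_S)=h^2(\OO_S)=1$, since $h^2(\OO)$ is constant in stable families \cite{KK10}. Let $\cX$ be the initial model. Its double cover branched along $\cC$ has trivial canonical sheaf. Pull back a generator to $\mathcal S$. Its divisor is $\pi^*(\frac12\cL^c+\sum w_YY)$, where $Y$ runs over the bubbles and $w_Y$ is the log discrepancy of $Y$ for $(\cX,X_0+\frac12\cC)$. The center of $Y$ lies on $\cL$, and the pair stays lc after adding $\epsilon\cL$. So $w_Y>0$. Now restrict to $S$.
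\end{proof}

\subsection{Existence of the degenerations}

The construction below is a form of Viro's patchworking.

\begin{proposition}\label{prop:realize}
Every chain is realized by a degeneration.
\end{proposition}

\begin{proof}
It suffices to find cubics over $\CC[t]$ with the right reductions. Adding general cubics multiplied by a high power of $t$ then makes the generic fiber a smooth Kunev surface.

\emph{Shapes $\mathrm P\Sigma_1\cdots\Sigma_r$ other than $\mathrm{P54}$.} Translate all the bad points to the origin. No other change of coordinates is needed on the bubbles, because $y\mapsto y+cz$ does not affect lowest weight parts when $p<q$. Number the charts $0,\dots,r$, and let $s_1,\dots,s_r$ be the scaling factors. Fix $i$ and a monomial $m$ of degree at most three. Its coefficients in the successive equations of $\cC_i$ satisfy
\[
c_k=s_k^{e_k}c_{k-1},\qquad e_k=\wt(m)-d_i\ \text{ computed for the type }\Sigma_k.
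\]
We need $c_k\in R$ with residues $\gamma_k$ prescribed by $\delta$. By the definition of a bubble, $e_k<0$ implies $\gamma_{k-1}=0$, $e_k=0$ implies $\gamma_k=\gamma_{k-1}$, and $e_k>0$ implies $\gamma_k=0$.

Suppose that no positive $e_j$ precedes a negative one. Choose $k$ with $e_j\le0$ for $j\le k$ and $e_j\ge0$ for $j>k$. Then $c_k=\gamma_k$ gives a solution, for any choice of the $s_j$.

By Table~\ref{tab:types} and Lemma~\ref{lem:adj}, this fails only for the monomial $y^2$ in $f_2$, in the shapes P51 and P521. There $(e_k)$ is $(1,-1)$ or $(1,0,-1)$, and $\gamma_k=0$ for $0<k<r$. Choose nonzero lifts $c_0,c_r\in\CC[t]$ of $\gamma_0,\gamma_r$, and take $s_1=tc_r$ and $s_r=tc_0$.

In the remaining shapes we use the following observation. A bubble $h_i=g_i+\sum c_{i,m}m$ is produced by adding $\sum c_{i,m}t^{d_i-\wt(m)}m$ to equations with constant coefficients. It is not changed by further terms divisible by a high power of $t$.

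\emph{Shape $\mathrm{P54}$.} Produce the second bubble in this way in the chart of the first. The added terms have degree at most $2$ in $f_1$ and at most $1$ in $f_2$. So their weights for type $5$ are at most $d_1$ and $d_2$. Invert \eqref{eq:rescale} with $s=t^N$, $N\gg0$, and add the terms of weight greater than $d_i$ from the equations of the root.

\emph{Shape $\mathrm P(4|4)$.} In the coordinates of \eqref{eq:44}, the first bubble is produced by adding multiples of $x^3,x^2y,x^2z,xyz,xz^2$ to $F_1$ and of $x^3,x^2z$ to $F_2$. At the second point these have weights greater than $3$ and $6$, respectively. So they do not affect the second bubble, and the situation is symmetric.

\emph{Roots of kind $\mathrm{(Q)}$.} Let the coefficients of $\phi',\psi',\phi'',\psi''$ depend on $t$ so as to produce the required bubbles. On $V(xy-\sigma w)$ with $\sigma=t^N$, $N\gg0$, take
\[
F_1=xh_1''+\sigma\phi',\qquad F_2=yh_2'+\sigma\phi''.
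\]
On the chart $y\ne0$ we have $yF_1/\sigma\equiv h_1'$ and $F_2/y\equiv h_2'$ modulo $\sigma$. The chart $x\ne0$ is symmetric.
\end{proof}

Propositions~\ref{prop:reduce}, \ref{prop:stable}, and \ref{prop:realize}, with Lemma~\ref{lem:cover}, prove the first assertion of Theorem~\ref{thm:main}.

\section{The boundary divisors}

\begin{lemma}\label{lem:dim}
For any algebraic family of chains, the points $[S(\delta)]$ form a constructible subset of $\MKb$. Its dimension is the number of moduli of the family.
\end{lemma}

\begin{proof}
Let $V$ be an irreducible family of chains. After replacing $V$ by a generically finite cover, apply the construction of Proposition~\ref{prop:realize} over its function field. This gives a rational map $V\times\mathbb A^1\dashrightarrow\MKb$. Since $\MKb$ is projective, the map is defined at the generic point of $V\times\{0\}$. Hence $\delta\mapsto[S(\delta)]$ is a morphism on a dense open subset of $V$. Noetherian induction gives constructibility.

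It remains to see that a surface $S$ comes from only countably many isomorphism classes of chains. As $\operatorname{Aut}(S)$ is finite, there are finitely many possibilities for $X_0^c$ with its three curves. Each contracted curve $\widehat L$ is a divisor over a component $(W,\Delta+\frac12B)$ of log discrepancy less than $1$. Indeed, the log discrepancy is $0$ or $\frac12$ for the crepant contractions. For the flipped curve it is $\frac14$, since that curve has coefficient $1$, self-intersection $-2$, and $A\cdot\widehat L=-1$. An lc surface pair has only countably many such divisors, because on a log resolution they are toroidal. Extracting them, and contracting $\Gamma$ in type $7$, recovers $X(\delta)$.
\end{proof}

\begin{definition}
We denote by $D_1,\dots,D_7,D_{51},D_{\mathrm Q}$ the closures of the sets of points $[S(\delta)]$, for $\delta$ general of shape P1, \dots, P7, P51, Q, respectively.
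\end{definition}

These are prime divisors by Proposition~\ref{prop:count} and Lemma~\ref{lem:dim}.

\begin{theorem}
The prime divisors in $\MKb\setminus\MK$ are the thirteen listed in Theorem~\ref{thm:main}. Moreover, $D_1=D(W_{15})$, $D_2=D(Z_{15})$, and $D_7=D(Z_{12})$.
\end{theorem}

\begin{proof}
By Table~\ref{tab:shapes} and Lemma~\ref{lem:dim}, a divisor other than the nine just defined comes from the shape P. In the space of triples, the locus where the cover is singular is given by one of four conditions:
\begin{itemize}
\item a cubic is singular;
\item the two cubics are tangent;
\item a cubic is tangent to $L$;
\item the three curves share a point.
\end{itemize}
Up to exchanging the cubics, each condition defines an irreducible hypersurface, since it is linear once a point and a tangent direction are fixed. A general cover has only $A_1$ singularities in the first three cases, and a $\frac14(1,1)$ point in the last. In the first three cases the cover is the bicanonical map, so the surface determines the triple. We obtain four distinct divisors, whose general members are irreducible.

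We now distinguish the other nine. Over a chart with equations $h_1,h_2$, the cover is given by the square roots of $zh_1$ and $zh_2$. For a general chain of one of the nine shapes, none of $zh_1$, $zh_2$, $h_1h_2$ is a square, with one exception: $h_2=z$ on the middle component of P51. So a general member of $D_{51}$ has four components, and a general member of the other eight divisors has two. Among these eight, $D_{\mathrm Q}$ is the only one for which $\omega$ is nonzero on both components.

For $D_1,\dots,D_7$, consider the volume of $K_S$ on the component where $\omega\ne0$. It equals $A^2$ on the root, which is $1-a^2/(pq)$ in types $1$ to $6$ and $\frac16$ in type $7$. The values are
\[
\tfrac23,\quad\tfrac12,\quad\tfrac56,\quad\tfrac56,\quad\tfrac13,\quad\tfrac12,\quad\tfrac16.
\]
To separate $D_2$ from $D_6$ and $D_3$ from $D_4$, we use the topological Euler number of the set $U$ of Lemma~\ref{lem:form}. With $C_i^\circ=C_i\setminus L$, it is
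\[
e(U)=4-2e(C_1^\circ)-2e(C_2^\circ)+\#(C_1^\circ\cap C_2^\circ).
\]
For general roots of types $2,6,3,4$, the numbers $(e(C_1^\circ),e(C_2^\circ),\#)$ are
\[
(0,-2,6),\qquad(1,-3,5),\qquad(1,-3,7),\qquad(0,-3,6).
\]
So $e(U)=14,13,15,16$, and the nine divisors are distinct.

Finally, take the families of \cite[Section~4.1]{LSS26} and rescale $y,z$ by the powers of $t$ given by the weights used there. For $W_{15}$, $Z_{15}$, $Z_{12}$, the new limit is a root of kind (P) with a point of type $1$, $2$, $7$, respectively. The only shapes with such a root and $11$ moduli are P1, P2, P7.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
The variety $\MKb$ is not normal at the generic point of $D_5$.
\end{proposition}

\begin{proof}
Let $\delta$ be a general chain of shape P5, with bad point $[1:0:0]$. In the coordinates $\xi=x/z$ and $\eta=y/z$, its cubics are
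\[
\xi=P(\eta),\qquad \xi^2+M(\eta)\xi+N(\eta)=0,
\]
where $P,M,N$ are general of degrees $3,2,3$. In the stable model the root becomes $\PP(1,1,3)$, with $\eta,\xi$ of weights $1,3$ and $E$ at infinity.

Let $c$ be the leading coefficient of $M$. The substitution $\theta\colon\xi\mapsto\xi-c\eta^2$ gives equations of the same form, because the terms in $\eta^4$ cancel. It does not change $g_1,g_2$. Attaching the same bubble to the new root gives a chain $\delta'$. Since $\theta$ is an automorphism of $\PP(1,1,3)$ fixing $E$ pointwise, Lemma~\ref{lem:cover} gives $S(\delta)\cong S(\delta')$.

The two roots are not projectively equivalent. Otherwise, composing an equivalence with $\theta$ would give an automorphism
\[
(\eta,\xi)\mapsto(\mu\eta+\mu',\ \gamma\xi+\rho(\eta)),\qquad\deg\rho=2,
\]
preserving each cubic. It would permute the zeros of the general sextic $P^2+MP+N$, and hence fix $\eta$. Then $P=\gamma P+\rho$, which is impossible.

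Sextics with ADE singularities are GIT stable \cite{Sha80}. So the two roots are distinct points of Usui's quasi-projective quotient $\MK^*$, which parametrizes the triples with $C$ an ADE sextic. If $\MKb$ were normal at the generic point of $D_5$, the birational map from $\MKb$ to a projective closure of $\MK^*$ would be defined at $[S(\delta)]$. But degenerations realizing $\delta$ and $\delta'$ both converge to this point, and they have different limits in $\MK^*$.
\end{proof}

\section{Classification of all K3 tails}

\begin{theorem}\label{thm:tails}
The surface $S(\delta)$ has a K3 tail if and only if its root is of kind \textup{(P)}, the sextic $C$ has only ADE singularities, and one of the following holds:
\begin{itemize}
\item the root has a bad point of type $1$, $2$, $5$, $6$, or $7$;
\item the root has no bad point and $L\subseteq C$.
\end{itemize}
The tail is then unique. It is the $G$-cover of a weighted projective plane $W$ defined by two polynomials of degrees $(m_1,m_2)$, as follows.
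\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
\textup{bad point}&W&(m_1,m_2)&\textup{K3 tail}\\ \hline
\textup{none}&\PP^2&(2,3)&X_{4,6}\subseteq\PP(1,2,2,2,3)\\
1&\PP(1,2,3)&(6,6)&X_{6,6}\subseteq\PP(1,2,3,3,3)\\
2&\PP(1,1,2)&(3,4)&X_{6,8}\subseteq\PP(1,2,3,4,4)\\
5&\PP(1,1,3)&(3,6)&X_{12}\subseteq\PP(1,2,3,6)\\
6&\PP(1,1,2)&(2,5)&X_{10}\subseteq\PP(1,2,2,5)\\
7&\PP(1,2,3)&(5,6)&X_{10,12}\subseteq\PP(1,4,5,6,6)
\end{array}
\]
\end{theorem}

\begin{proof}
Let $\widetilde W$ be a K3 tail of $S=S(\delta)$. Its holomorphic $2$-form, extended by zero to the other components, is a section of $\omega_S$. By Lemma~\ref{lem:form}, $\widetilde W$ lies over the root and its form is a multiple of $\omega$.

Let $F$ be a divisor over the corresponding component of the root. Let $\operatorname{ld}(F)$ be its log discrepancy for the boundary $\frac12C$, plus the double curve in kind (Q). Let $e$ be the ramification index of a divisor $\widetilde F$ over $\widetilde W$ lying above $F$. The Hurwitz formula gives
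\begin{equation}\label{eq:order}
\operatorname{ord}_{\widetilde F}\omega=e\cdot\operatorname{ld}(F)-1.
\end{equation}
Since $\omega$ has no poles on any resolution of $\widetilde W$, all these log discrepancies are positive. So the root is a plane and $(\PP^2,\frac12C)$ is klt, which means that $C$ has only ADE singularities.

If $L\not\subseteq C$, then \eqref{eq:order} shows that $\omega$ vanishes above $L$. So $\widehat L$ must disappear in the stable model, and by Proposition~\ref{prop:stable} there is a bad point of type $1,2,5,6$, or $7$. If $L\subseteq C$, there is no bad point of type $3$ or $4$, since $z\nmid g_1g_2$ in those types. This proves necessity.

Conversely, assume the conditions, and put $\eta=y/z$, $\xi=x/z$, and $f_i=F_i/z^3$. Suppose first that there is a bad point, at $[1:0:0]$. After the blow up and the contraction of $\widehat L$, the root becomes $W=\PP(1,r_1,r_2)$, where $(r_1,r_2)=(q-p,q)$ are the weights of $(\eta,\xi)$. The curve at infinity is $E$, and $f_i$ has degree $m_i=3q-d_i$. If there is no bad point and $L\subseteq C_1$, take $W=\PP^2$, $E=L$, $(r_1,r_2)=(1,1)$, and $(m_1,m_2)=(2,3)$.

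The ramification index $e$ along $E$ is $1$ when $m_1,m_2$ are both even, and $2$ otherwise. Write $f_i(\tau,\eta,\xi)$ for the weighted homogenization. The normalized cover of $W$ is
\[
\widetilde W=\{u_1^2=f_1(\tau^e,\eta,\xi),\ u_2^2=f_2(\tau^e,\eta,\xi)\}\subseteq\PP\left(1,er_1,er_2,\tfrac{em_1}2,\tfrac{em_2}2\right).
\]
Indeed, this complete intersection is connected, and it is normal because the product of the two right-hand sides is squarefree. Being a complete intersection, it has $H^1(\OO_{\widetilde W})=0$.

In type $1$ we have $\operatorname{ld}(E)=1$ and $e=1$. In the other five cases $\operatorname{ld}(E)=\frac12$ and $e=2$. By \eqref{eq:order}, $\omega$ has no zeros or poles along any curve of $\widetilde W$, and no poles on a resolution. So $K_{\widetilde W}\sim0$ and $\widetilde W$ has canonical singularities. It is therefore an ADE K3 surface.

In types $5$ and $6$, the term $z^2$ of $g_1$ gives the term $\xi$ of $f_1$, and $m_1$ equals the weight of $\xi$. The first equation then eliminates $\xi$, which gives the two hypersurfaces in the table.
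\end{proof}

For a general chain of shape P1, \dots, P7, or P51, the sextic $C$ has only ADE singularities: it is nodal away from the bad point, and reduced and admissible at that point. For the four divisors coming from the shape P, a general triple has $L\not\subseteq C$. Theorem~\ref{thm:second} follows.

\end{document}
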